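\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\de}{\textnormal{d}}
\newcommand{\rb}{\bar\rho}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[A short proof of strong chaos in the moderate regime]{A short proof of strong propagation of chaos for a moderately interacting particle system on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Chen, Holzinger and Huo on quantitative propagation of chaos in $L^\infty(0,T;L^1)$-norm for moderately interacting particles that approximate the viscous porous medium equation. The particles are compared directly with the local equation. The proof needs no intermediate nonlocal problem, no asymptotic expansion and no estimate from Oelschl\"ager's fluctuation theory. It consists of an energy identity, a change of measure, and an elementary inequality between nearby values of the Fourier transform of the mollifier. The same argument covers the larger scaling range $0<\beta<d/(d+2)$ and gives convergence in total variation on path space.
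\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the approximation of the viscous porous medium equation
\begin{equation}\label{eq:pme}
\partial_t\rb=\frac12\diver\big((1+\rb)\nabla\rb\big)\quad\mbox{in }(0,T)\times\R^d,\qquad \rb(0)=\rho_0,
\end{equation}
where $d\geq1$ and $T>0$ are arbitrary, by the particle system
\begin{equation}\label{eq:particles}
\de X^i_t=-\frac1{2N}\sum_{j\neq i}\nabla V^\eta(X^i_t-X^j_t)\,\de t+\de B^i_t,\qquad X^i_0=\xi_i,\qquad i=1,\ldots,N.
\end{equation}
Here $B^1,\ldots,B^N$ are independent $d$-dimensional Brownian motions, and the $\xi_i$ are independent samples of $\rho_0$. The potential is built from an even probability density $W$ by
\begin{equation}\label{eq:V}
V^\eta=W^\eta*W^\eta,\qquad W^\eta(x)=\eta^{-d}W(x/\eta).
\end{equation}
In the moderate regime the interaction range is $\eta=N^{-\beta/d}$ with $0<\beta<1$. It shrinks to zero, while the number of particles within range of a given particle diverges.

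Chen, Holzinger and Huo \cite{CHH} proved that, for $\beta<d/(2(d+2))$, the law of $k$ particles converges to $\rb^{\otimes k}$ in $L^\infty(0,T;L^1(\R^{dk}))$ at an explicit algebraic rate. We give a simpler proof of their theorem, whose only external inputs are classical results on parabolic equations and stochastic calculus.

\subsection{State of the art}
The limit from \eqref{eq:particles} to \eqref{eq:pme} is due to Oelschl\"ager \cite{Oel85}, who proved convergence of the empirical measure for $\beta<d/(d+2)$; see also \cite{MRC}. In his work on fluctuations \cite{Oel87} he estimated, for $\beta<d/(2(d+2))$, the mollified $L^2$-distance between the empirical measure and a high-order asymptotic expansion $\rb+\eta^2\rho_1+\cdots+\eta^{2L}\rho_L$. Related $L^2$-methods for deterministic particles appear in \cite{Oel90,Oel91}. In today's language the square of this distance is a modulated energy \cite{Ser}. For the relative entropy method and its combination with the modulated energy we refer to \cite{JW,BJW}.

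The key observation of \cite{CHH} is that a dissipation term controlled in \cite{Oel87} also bounds the production of relative entropy. The proof in \cite{CHH} takes the expansion and the $L^2$-estimate from \cite{Oel87}. It then introduces a nonlocal McKean--Vlasov equation and shows, by $H^s$ energy estimates, Moser-type inequalities and a continuation argument, that its solution is $O(\eta^2)$-close to $\rb$. Two relative entropy estimates finally link this solution to the particles and to $\rb$.

We know of no other proof of that theorem. Nikolaev and Pr\"omel \cite{NP} derive entropy estimates for convolution forces, assuming that the trajectories converge in probability. Li, Yin and Zhang \cite{LYZ} treat cross-diffusion systems under logarithmic scaling. Very recently, Kim and Park \cite{KP} used a generalized modulated free energy to reach the whole regime $N\eta^d\to\infty$, for all porous medium exponents $m\geq2$. Their quantitative result concerns compactly supported mollifiers and positive data with $\nabla\log\rho_0\in C^{1,\alpha}(\R^d)$, and it bounds the entropy per particle by $C(\eta+(N\eta^d)^{-1/2})$. It does not contain the theorem of \cite{CHH}, in which $\rho_0$ may vanish and the corresponding error in $\eta$ is $\eta^4$.

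\subsection{Aim and structure of the article}
Our aim is to show that the expansion and the nonlocal equation can both be dropped, and that the remaining $L^2$-estimate has a short proof. The expansion serves to reach the precision of a central limit theorem. The theorem of \cite{CHH} tolerates an error $\eta^2$, and to this precision $\rb$ itself is an adequate reference. One term in the resulting energy identity is not immediately controlled. We estimate it in Lemma \ref{lem:product}, which is the main simplification.

Several ingredients are borrowed. The mollified energy, its two dissipation terms and the Fourier condition on $W$ come from \cite{Oel87}. The link between dissipation and entropy comes from \cite{CHH}. Direct comparison with the local equation is also the approach of \cite{Oel90,KP}. The proof of Lemma \ref{lem:product} adapts the classical proof, by Peetre's inequality, that smooth functions are multipliers on spaces with a temperate Fourier weight \cite[Section 10.1]{Hor}. It takes the place of the high-order Taylor expansions that are customary for such terms, as in \cite{Oel91}. Girsanov's theorem is a standard route to strong propagation of chaos \cite{Lac,Jab}, and we combine it with the dual form of Pinsker's inequality \cite{BG}.

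Section \ref{sec:ideas} states the result and outlines the proof. Section \ref{sec:product} contains the regularity of $\rb$ and the product estimate. The proof is completed in Section \ref{sec:proof}. The classical results that we use are stated in the appendix.

\section{Main result and ideas}\label{sec:ideas}

For $1\leq k\leq N$, let $\rho^\eta_{N,k}(t)$ be the density of $(X^1_t,\ldots,X^k_t)$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\langle\mu,g\rangle=\int g\,\de\mu$, and $\wh g(\lambda)=\int e^{-\mathrm{i}\lambda\cdot x}g(x)\,\de x$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with each of their derivatives.

\begin{assumption}\label{ass:W}
The function $W$ in \eqref{eq:V} has the following properties.
\begin{enumerate}
\item[(i)] \textbf{Regularity:} $W\in H^{d+3}(\R^d)$ is an even probability density with finite second moment.
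\item[(ii)] \textbf{Fourier condition:} There is $A>0$ such that $|\nabla\wh W(\lambda)|\leq A(1+|\lambda|)|\wh W(\lambda)|$ for all $\lambda\in\R^d$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:init}
The variables $\xi_1,\ldots,\xi_N$ are i.i.d.\ with density $\rho_0\in C_b^\infty(\R^d)$, and they are independent of the Brownian motions.
\end{assumption}

\begin{remark}[Comparison of the assumptions]
Both assumptions follow from those of \cite{CHH}. There $W$ is radial with moments of all orders, $\wh W$ decays exponentially, and $|D^\alpha\wh W|\leq C(\alpha)(1+|\lambda|^{|\alpha|})|\wh W|$ for every multi-index $\alpha$. We use only the case $|\alpha|=1$. Moreover, \cite{CHH} requires all derivatives of $\rho_0$ to lie in $L^1\cap L^\infty$.
\end{remark}

By Sobolev embedding, $W^\eta$ and $V^\eta$ have two bounded continuous derivatives. Hence \eqref{eq:particles} has a unique strong solution, and this solution is exchangeable. Throughout, $\rb$ is the smooth solution of \eqref{eq:pme}; see Lemma \ref{lem:limit}. The letter $C$ denotes constants that depend only on $T$, $d$, $W$ and $\rho_0$.

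\begin{theorem}[Propagation of chaos in $L^1(\R^{dk})$-norm]\label{thm:main}
Under Assumptions \ref{ass:W} and \ref{ass:init}, for all $N\geq1$, $1\leq k\leq N$ and $0<\eta\leq1$,
\begin{equation}\label{eq:general}
\sup_{0\leq t\leq T}\|\rho^\eta_{N,k}(t)-\rb^{\otimes k}(t)\|_{L^1(\R^{dk})}\leq Ck^{1/2}\Big(\eta^2+\frac1{\sqrt{N\eta^{d+2}}}\Big).
\end{equation}
In particular, if $\eta=N^{-\beta/d}$ with $0<\beta<\frac d{2(d+2)}$ and $0<\eps\leq\frac14-\frac{\beta(d+2)}{2d}$, then
\begin{equation}\label{eq:result}
\|\rho^\eta_{N,k}-\rb^{\otimes k}\|_{L^\infty(0,T;L^1(\R^{dk}))}\leq\frac{Ck^{1/2}}{N^{\min\{\frac14+\eps,\frac{2\beta}d\}}}.
\end{equation}
\end{theorem}

\subsection{Discussion of the convergence rate}
Estimate \eqref{eq:result} is the main theorem of \cite{CHH}, here for every $N$ and with the endpoint value of $\eps$ included. For $\eta=N^{-\beta/d}$, the bound \eqref{eq:general} gives the exponent
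\[
\min\Big\{\frac{2\beta}d,\ \frac12-\frac{\beta(d+2)}{2d}\Big\}.
\]
This is positive on the whole range $0<\beta<d/(d+2)$ of \cite{Oel85}. Its largest value is $2/(d+6)$, attained at $\beta=d/(d+6)$. We make no claim of optimality, and we do not reach the range $d/(d+2)\leq\beta<1$ treated in \cite{KP}.

\subsection{Main idea of the proof of Theorem \ref{thm:main}}
Define the empirical measure, its deviation from $\rb$, and the error in the force by
\[
\mu_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad \nu_t=\mu_t-\rb(t),\qquad G_t=\nabla V^\eta*\mu_t-\nabla\rb(t).
\]
Since $V^\eta$ is even, $\nabla V^\eta(0)=0$, and \eqref{eq:particles} becomes
\begin{equation}\label{eq:X}
\de X^i_t=-\frac12\nabla\rb(t,X^i_t)\,\de t-\frac12G_t(X^i_t)\,\de t+\de B^i_t.
\end{equation}
Without $G$, the particles would be independent with density $\rb(t)$. The proof therefore revolves around the single quantity
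\begin{equation}\label{eq:D}
\mathcal D=\int_0^T\EE\langle\mu_t,|G_t|^2\rangle\,\de t.
\end{equation}
\begin{enumerate}
\item The energy $\EE\|W^\eta*\nu_t\|_2^2$ dissipates the integrand of $\mathcal D$. To close the energy estimate we need to bound $W^\eta*(\nu\nabla\rb)$ by $W^\eta*\nu$ in $L^2$, up to an error $\eta^2$. This is Lemma \ref{lem:product}. Gronwall's inequality then bounds $\mathcal D$ (Lemma \ref{lem:energy}).
\item A change of measure removes $G$ from \eqref{eq:X} at the entropy cost $N\mathcal D/8$. It follows that the left-hand side of \eqref{eq:general} is at most $(k\mathcal D/2)^{1/2}$ (Lemma \ref{lem:tv}).
\end{enumerate}

\section{Limiting problem and a product estimate}\label{sec:product}

We first record what classical parabolic theory gives for \eqref{eq:pme}.

\begin{lemma}[The limiting problem]\label{lem:limit}
Under Assumption \ref{ass:init}, problem \eqref{eq:pme} has a unique non-negative solution $\rb\in C_b^\infty([0,T]\times\R^d)$. The function $\rb(t)$ is the density of $\bar X_t$, where
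\begin{equation}\label{eq:Xbar}
\de\bar X_t=-\frac12\nabla\rb(t,\bar X_t)\,\de t+\de B^1_t,\qquad\bar X_0=\xi_1.
\end{equation}
Moreover, $\sup_{t\leq T}\|\rb(t)\|_{H^s(\R^d)}<\infty$ for every $s\in\N$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{lem:parabolic}(a) with a coefficient that equals $(1+r)/2$ on $[0,M]$, for any $M\geq\|\rho_0\|_\infty$. The second claim is Lemma \ref{lem:parabolic}(b) with $b=-\frac12\nabla\rb$. In particular $\|\rb(t)\|_1=1$. The third claim now follows from
\[
\|g\|_{H^s(\R^d)}^2=\int_{\R^d} g\,(1-\Delta)^sg\,\de x\leq\|g\|_1\|(1-\Delta)^sg\|_\infty,
\]
applied to mollifications $g$ of $\rb(t)$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}[Product estimate]\label{lem:product}
Let Assumption \ref{ass:W} hold. For every $u\in H^{d+3}(\R^d)$, every signed measure $\nu$ on $\R^d$ with $|\nu|(\R^d)\leq2$, and every $\eta>0$,
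\[
\|W^\eta*(u\nu)\|_2\leq C\|u\|_{H^{d+3}(\R^d)}\big(\|W^\eta*\nu\|_2+\eta^2\big).
\]
\end{lemma}

\begin{proof}
Put $m=2+d/2$ and $\Phi(p)=(1+|p|)^m|\wh W(p)|$. Then $\Phi\in L^2(\R^d)$, because $m\leq d+3$. We claim that
\begin{equation}\label{eq:weight}
|\wh W(p)|\leq e^{2A}|\wh W(p-h)|+|h|^m\Phi(p)\qquad\mbox{for all }p,h\in\R^d.
\end{equation}
If $|h|(1+|p|)\geq1$, the last term alone is at least $|\wh W(p)|$. Otherwise $g(s)=\wh W(p-h+sh)$ satisfies $|g'|\leq A|h|(1+|p|+|h|)|g|\leq2A|g|$ on $[0,1]$, and Gronwall's inequality gives $|g(1)|\leq e^{2A}|g(0)|$. This proves \eqref{eq:weight}.

The Fourier transform of $W^\eta*(u\nu)$ is $(2\pi)^{-d}\,\wh W(\eta\lambda)\,(\wh u*\wh\nu)(\lambda)$. We use \eqref{eq:weight} with $p=\eta\lambda$ and $h=\eta\zeta$, together with $|\wh\nu|\leq2$:
\[
|\wh W(\eta\lambda)|\int_{\R^d}|\wh u(\zeta)|\,|\wh\nu(\lambda-\zeta)|\,\de\zeta
\leq e^{2A}\big(|\wh u|*|\wh{W^\eta*\nu}|\big)(\lambda)+2\eta^m\Phi(\eta\lambda)\int_{\R^d}|\zeta|^m|\wh u(\zeta)|\,\de\zeta .
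\]
Take the $L^2$-norm in $\lambda$. Since $\eta^m\|\Phi(\eta\,\cdot)\|_2=\eta^2\|\Phi\|_2$, Young's convolution inequality and Plancherel's theorem give
\[
\|W^\eta*(u\nu)\|_2\leq C\big(\|W^\eta*\nu\|_2+\eta^2\big)\int_{\R^d}(1+|\zeta|)^m|\wh u(\zeta)|\,\de\zeta.
\]
By the Cauchy--Schwarz inequality the last integral is at most $C\|u\|_{H^{d+3}(\R^d)}$, as $d+3>m+d/2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In this section Assumptions \ref{ass:W} and \ref{ass:init} are in force and $0<\eta\leq1$. We begin with the bound on the quantity \eqref{eq:D}.

\begin{lemma}[Mean square error of the force]\label{lem:energy}
It holds that $\mathcal D\leq C\big(\eta^4+N^{-1}\eta^{-d-2}\big)$.
\end{lemma}

\begin{proof}
Let $f_t=W^\eta*\nu_t$ and $\mathcal E(t)=\EE\|f_t\|_2^2$. We omit the time argument where possible. For each $x$, the variable $f_0(x)$ is the centred mean of the i.i.d.\ variables $W^\eta(x-\xi_i)$. Hence
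\begin{equation}\label{eq:initial}
\mathcal E(0)\leq\frac{\|W^\eta\|_2^2}N=\frac{\|W\|_2^2}{N\eta^d}.
\end{equation}
Fix $x$. We apply It\^o's formula to $W^\eta(x-X^i_t)$ using \eqref{eq:X}, average over $i$, and subtract the convolution of \eqref{eq:pme} with $W^\eta$. This gives
\[
\de f(x)=\frac12\diver\Big(\nabla f+W^\eta*(G\mu)+W^\eta*(\nu\nabla\rb)\Big)(x)\,\de t-\frac1N\sum_{i=1}^N\nabla W^\eta(x-X^i_t)\cdot\de B^i_t.
\]
For fixed $N$ and $\eta$, the function $f$ and all coefficients in this equation are bounded in $L^2\cap L^\infty(\R^d)$ by a deterministic constant. Indeed, they are convolutions of derivatives of $W^\eta$ of order at most two with measures of uniformly bounded mass. We may therefore apply It\^o's formula to $f(x)^2$, take expectations, integrate in $x$ and integrate by parts. Since $W^\eta$ is even and $W^\eta*\nabla f=\nabla V^\eta*\nu$, we obtain for a.e.\ $t$
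\begin{equation}\label{eq:identity}
\mathcal E'+\EE\|\nabla f\|_2^2+\EE\langle\mu,G\cdot(\nabla V^\eta*\nu)\rangle
=-\EE\int_{\R^d}\nabla f\cdot \big(W^\eta*(\nu\nabla\rb)\big)\,\de x+\frac{\|\nabla W\|_2^2}{N\eta^{d+2}}.
\end{equation}

On the left-hand side, $\nabla V^\eta*\nu=G-R$ with $R=V^\eta*\nabla\rb-\nabla\rb$. The kernel $V^\eta$ is an even probability density with second moment $C\eta^2$, and $D^3\rb$ is bounded. Taylor's formula thus gives $\|R\|_\infty\leq C\eta^2$, and
\[
G\cdot(\nabla V^\eta*\nu)=|G|^2-G\cdot R\geq\frac12|G|^2-C\eta^4.
\]
On the right-hand side we apply Lemma \ref{lem:product} to the components of $\nabla\rb(t)$, which are bounded in $H^{d+3}(\R^d)$ by Lemma \ref{lem:limit}:
\[
\Big|\int_{\R^d}\nabla f\cdot \big(W^\eta*(\nu\nabla\rb)\big)\,\de x\Big|
\leq\|\nabla f\|_2^2+\frac14\|W^\eta*(\nu\nabla\rb)\|_2^2
\leq\|\nabla f\|_2^2+C\|f\|_2^2+C\eta^4.
\]
Inserting both bounds into \eqref{eq:identity} yields
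\begin{equation}\label{eq:gronwall}
\mathcal E'+\frac12\EE\langle\mu,|G|^2\rangle\leq C\mathcal E+C\big(\eta^4+N^{-1}\eta^{-d-2}\big).
\end{equation}
By \eqref{eq:initial} and Gronwall's inequality, $\mathcal E\leq C(\eta^4+N^{-1}\eta^{-d-2})$ on $[0,T]$. Integrating \eqref{eq:gronwall} over $[0,T]$ gives the claim.
\end{proof}

Let $P_k$ be the law of the paths $(X^1,\ldots,X^k)$ on $C([0,T];\R^d)^k$, and let $Q$ be the law of the solution of \eqref{eq:Xbar}. We normalize the total variation distance as $\|P-P'\|_{\rm TV}=\sup_{|F|\leq1}\int F\,\de(P-P')$, with $F$ measurable. For measures with densities this is the $L^1$-distance.

\begin{lemma}[From the force to the marginals]\label{lem:tv}
For $1\leq k\leq N$ it holds that $\|P_k-Q^{\otimes k}\|_{\rm TV}^2\leq k\mathcal D/2$.
\end{lemma}

\begin{proof}
For fixed $\eta$ the field $G$ is bounded. Set
\[
Z=\exp\Big(\frac12\sum_{i=1}^N\int_0^TG_t(X^i_t)\cdot\de B^i_t-\frac18\sum_{i=1}^N\int_0^T|G_t(X^i_t)|^2\,\de t\Big),
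\qquad\mbox{so that}\quad\EE\log Z=-\frac{N\mathcal D}8.
\]
By Lemma \ref{lem:girsanov}, under $Z\PP$ the processes $B^i_t-\frac12\int_0^tG_s(X^i_s)\,\de s$ are independent Brownian motions. They are independent of $(\xi_1,\ldots,\xi_N)$, whose law is unchanged. By \eqref{eq:X} and uniqueness for \eqref{eq:Xbar}, the paths $X^1,\ldots,X^N$ are i.i.d.\ with law $Q$ under $Z\PP$.

Fix $F$ with $|F|\leq1$. Put $\theta=\int F\,\de(P_k-Q^{\otimes k})$ and $n=\lfloor N/k\rfloor\geq N/(2k)$, and sum over $n$ disjoint blocks of particles:
\[
S=\sum_{j=0}^{n-1}\Big(F(X^{jk+1},\ldots,X^{jk+k})-\int F\,\de Q^{\otimes k}\Big).
\]
Under $\PP$, exchangeability gives $\EE S=n\theta$. Under $Z\PP$, the summands are independent and centred. Jensen's inequality and Lemma \ref{lem:hoeffding} therefore give
\[
n\theta^2-\frac{N\mathcal D}8=\EE\log\big(Ze^{\theta S}\big)\leq\log\EE\big(Ze^{\theta S}\big)\leq\frac{n\theta^2}2 .
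\]
Hence $\theta^2\leq N\mathcal D/(4n)\leq k\mathcal D/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At time $t$, the marginals of $P_k$ and $Q^{\otimes k}$ have the densities $\rho^\eta_{N,k}(t)$ and $\rb^{\otimes k}(t)$, the latter by Lemma \ref{lem:limit}. Lemmas \ref{lem:tv} and \ref{lem:energy} give, for every $t\in[0,T]$,
\[
\|\rho^\eta_{N,k}(t)-\rb^{\otimes k}(t)\|^2_{L^1(\R^{dk})}\leq\|P_k-Q^{\otimes k}\|_{\rm TV}^2\leq\frac{k\mathcal D}2\leq Ck\Big(\eta^4+\frac1{N\eta^{d+2}}\Big).
\]
This proves \eqref{eq:general}. If $\eta=N^{-\beta/d}$ and $\eps\leq\frac14-\frac{\beta(d+2)}{2d}$, then $\eta^2=N^{-2\beta/d}$ and
\[
(N\eta^{d+2})^{-1/2}=N^{-\frac12+\frac{\beta(d+2)}{2d}}\leq N^{-\frac14-\eps},
\]
which proves \eqref{eq:result}.
\end{proof}

\begin{remark}[Path space and relative entropy]
The proof bounds $\|P_k-Q^{\otimes k}\|_{\rm TV}$ by the right-hand side of \eqref{eq:general}, so the convergence holds for whole trajectories. It also gives convergence in relative entropy. The entropy of $\PP$ relative to $Z\PP$ is $-\EE\log Z$, and relative entropy does not increase under measurable maps. Hence
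\[
\sup_{0\leq t\leq T}\frac1N\int_{\R^{dN}}\rho^\eta_{N,N}(t)\log\frac{\rho^\eta_{N,N}(t)}{\rb^{\otimes N}(t)}\,\de x\leq\frac{\mathcal D}8\leq C\Big(\eta^4+\frac1{N\eta^{d+2}}\Big).
\]
\end{remark}

\appendix

\section{Classical results}

We state here the textbook results used above. None of them involves the particle system or the parameter $\eta$.

\begin{lemma}[Uniformly parabolic equations, \cite{LSU,Fri}]\label{lem:parabolic}
Let $\rho_0\in C_b^\infty(\R^d)$ be a probability density.
\begin{enumerate}
\item[(a)] Let $a\in C_b^\infty(\R)$ with $\inf a>0$. Then $\partial_tq=\diver(a(q)\nabla q)$, $q(0)=\rho_0$, has a unique solution $q\in C_b^\infty([0,T]\times\R^d)$, and $0\leq q\leq\|\rho_0\|_\infty$.
\item[(b)] Let $b\in C_b^\infty([0,T]\times\R^d;\R^d)$. Then $\partial_tq=\frac12\Delta q-\diver(bq)$, $q(0)=\rho_0$, has a unique bounded classical solution. The function $q(t)$ is the density of $Y_t$, where $\de Y_t=b(t,Y_t)\,\de t+\de B_t$ and $Y_0$ has density $\rho_0$ and is independent of the Brownian motion $B$.
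\end{enumerate}
\end{lemma}

In (a), solvability in parabolic H\"older spaces is \cite[Chapter V, Theorem 8.1]{LSU}. Higher derivatives are bounded by iterating the Schauder estimate \cite[Chapter IV, Theorem 5.1]{LSU}, and the bounds on $q$ are the maximum principle. For (b), see \cite[Chapter 6]{Fri}.

\begin{lemma}[Girsanov's theorem, {\cite[Section 3.5]{KS}}]\label{lem:girsanov}
Let $B$ be an $\R^n$-valued $(\mathcal F_t)$-Brownian motion under $\PP$, and let $b$ be a bounded, progressively measurable $\R^n$-valued process. Set $Z=\exp(\int_0^Tb_t\cdot\de B_t-\frac12\int_0^T|b_t|^2\,\de t)$. Then $Z\PP$ is a probability measure that agrees with $\PP$ on $\mathcal F_0$. Under $Z\PP$, the process $B_t-\int_0^tb_s\,\de s$ is an $(\mathcal F_t)$-Brownian motion on $[0,T]$.
\end{lemma}

\begin{lemma}[Hoeffding's lemma, \cite{Hoe}]\label{lem:hoeffding}
If $Y$ is a random variable with $|Y|\leq1$, then $\EE e^{\theta(Y-\EE Y)}\leq e^{\theta^2/2}$ for all $\theta\in\R$.
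\end{lemma}

\end{document}
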